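# A short proof of the embedding theorem for random graphs with specified degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Ohapkin showed that, under a sparsity condition and a minimum degree condition, a uniformly random graph with given degrees contains a random graph with independent edges. We give a short proof that uses one double count, Chernoff's inequality, and one resampling of each pair of vertices. The proof also gives the asymptotically optimal edge probabilities, which answers a question of Gao and Ohapkin.

## 1. Introduction

Graphs are simple, have vertex set $[n]$, and are identified with their edge sets. Let $\mathbf d=(d_1,\dots,d_n)$ be a realisable degree sequence with $d_1\ge\dots\ge d_n\ge1$. Put

$$
M=\sum_{i=1}^n d_i,\qquad J=\sum_{i=1}^{d_1}d_i,\qquad \delta=d_n,\qquad P_{uv}=\frac{d_ud_v}{M+d_ud_v}\quad(u\ne v).
$$

Let $\mathcal D$ be the set of graphs with degree sequence $\mathbf d$, and let $\mathcal G(n,\mathbf d)$ be a uniformly random element of $\mathcal D$. Let $\mathcal G(n,W)$ be the random graph that contains each pair $uv$ independently with probability $W_{uv}$. We say that $\mathcal G(n,W)$ *embeds* in $\mathcal G(n,\mathbf d)$ if there is a coupling of $L\sim\mathcal G(n,W)$ and $G\sim\mathcal G(n,\mathbf d)$ with $\mathbb P(L\subseteq G)=1-o(1)$.

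### Previous results

For $d$-regular graphs, Kim and Vu [9] proved an embedding with edge probability $(1-o(1))d/n$ when $\log n\ll d\ll n^{1/3}/\log^2n$. Dudek, Frieze, Ruciński and Šileikis [3] extended this to $\log n\ll d\ll n$. Following work of Gao, Isaev and McKay [4] and others, Behague, Il'kovič and Montgomery [1] proved the full two-sided sandwich conjecture of Kim and Vu.

These results concern regular or nearly regular sequences. For irregular sequences, the best result we know is the following.

**Theorem A** (Gao and Ohapkin [5, Theorems 1.7 and 1.8]). *Suppose that $J=o(M)$ and $\delta\gg\log n$. Then, for some $\varepsilon=o(1)$, the graph $\mathcal G(n,W)$ with*

$$
W_{uv}=(1-\varepsilon)\bigl(1-\exp(-P_{uv})\bigr)
$$

*embeds in $\mathcal G(n,\mathbf d)$. If moreover $d_1^2=o(M)$, one can take $W=(1-\varepsilon)P$.*

See [2] for a recent application. Gao and Ohapkin asked whether $W=(1-o(1))P$ is possible without the extra assumption $d_1^2=o(M)$ [5, Remark 1.9(a)].

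### What is new

We give a simpler proof of Theorem A, in the following stronger and explicit form.

**Theorem 1.** *Let $0<\eta\le 1/2$ satisfy $8J\le\eta^2M$, and suppose that $0\le W_{uv}\le(1-\eta)^5P_{uv}$ for every pair $uv$. Then there is a coupling of $L\sim\mathcal G(n,W)$ and $G\sim\mathcal G(n,\mathbf d)$ with*

$$
\mathbb P(L\not\subseteq G)\le n^3\exp(-\eta^3\delta/3).
$$

To deduce Theorem A, take

$$
\eta=\max\left\{\Bigl(\frac{8J}{M}\Bigr)^{1/2},\ \Bigl(\frac{12\log n}{\delta}\Bigr)^{1/3}\right\}=o(1),\qquad \varepsilon=5\eta .
$$

For large $n$, Theorem 1 applies to every $W\le(1-\varepsilon)P$, with failure probability at most $1/n$. Since $1-\exp(-x)\le x$, both parts of Theorem A follow.

The choice $W=(1-\varepsilon)P$ answers the question above affirmatively. It is optimal in the sense of [5], because $\mathbb P(uv\in\mathcal G(n,\mathbf d))=(1+o(1))P_{uv}$ whenever $J=o(M)$ [6]. We do not use this estimate.

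The only earlier proof of Theorem A that we know is the original one. It runs a Poissonised sampler for $\mathcal G(n,W)$ alongside an edge-by-edge sampler for $\mathcal G(n,\mathbf d)$, whose analysis is quoted from [4]. It joins the two by rejection sampling with edge-dependent rates, and tracks the remaining degrees throughout the process. To control the rejections, it quotes a two-sided estimate for conditional edge probabilities from [6].

Our proof works with a single fixed distribution, that of $\mathcal G(n,\mathbf d)$ with each edge deleted independently with probability $\eta$. In this thinned graph, the probability of a pair $uv$ *given the status of all other pairs* is typically at least $(1-\eta)^5P_{uv}$. Resampling each pair once then gives the coupling. Only a one-sided counting estimate is needed, and we prove it in full.

The only result we quote is Chernoff's inequality [8, Corollary 2.3]: if $X$ is binomial and $0<\eta\le1$, then

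$$
\mathbb P\bigl(|X-\mathbb EX|>\eta\,\mathbb EX\bigr)\le2\exp(-\eta^2\,\mathbb EX/3).
$$

The individual tools are known. The three-edge switching goes back to McKay and Wormald [10], and inequality (4) below is a version of the lower bound in [6]. Random subgraphs of $\mathcal G(n,\mathbf d)$ appear in the analysis of the earlier couplings [1, 3, 4, 5]. Proving domination by resampling single coordinates is an idea of Holley [7]. The new step is to apply this resampling to the thinned graph.

## 2. Proof of Theorem 1

For a graph $F$ and a pair $e$, write $F+e=F\cup\{e\}$ and $F-e=F\setminus\{e\}$, whether or not $e\in F$.

### Step 1: Thin the graph

Delete each edge of $\mathcal G(n,\mathbf d)$ independently with probability $\eta$. Call the result $H$, and let $\mu$ be its law. Every graph in $\mathcal D$ has $M/2$ edges, so

$$
\mu(F)=\frac{|\{K\in\mathcal D:K\supseteq F\}|}{|\mathcal D|}\,(1-\eta)^{|F|}\,\eta^{M/2-|F|}. \tag{1}
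$$

Call a graph $F$ *typical* if $\mu(F)>0$ and the numbers $t_i=d_i-\deg_F(i)$ satisfy

$$
(1-\eta)\eta d_i\le t_i\le(1+\eta)\eta d_i\qquad\text{for all }i\in[n].
$$

The number of deleted edges at vertex $i$ has distribution $\operatorname{Bin}(d_i,\eta)$. By Chernoff's inequality and a union bound,

$$
\mathbb P(H\text{ is not typical})\le2n\exp(-\eta^3\delta/3). \tag{2}
$$

### Step 2: Bound the probability of one pair given the others

When $\mu(F)>0$, define

$$
q_e(F)=\frac{\mu(F+e)}{\mu(F+e)+\mu(F-e)}.
$$

This is the probability that $e\in H$, given that $H$ agrees with $F$ on all other pairs.

**Lemma 2.** *If $F$ is typical, then $q_e(F)\ge(1-\eta)^5P_{uv}$ for every pair $e=uv$.*

*Proof.* Among the graphs in $\mathcal D$ that contain $F-e$, let $\mathcal A$ be the set of those containing $e$, and let $\mathcal B$ be the rest. Write $A=|\mathcal A|$ and $B=|\mathcal B|$, and note that $A+B>0$. By (1),

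$$
q_e(F)=\frac{(1-\eta)A}{(1-\eta)A+\eta(A+B)}=\frac{(1-\eta)A}{A+\eta B}. \tag{3}
$$

Put $T=\sum_i t_i$. We show by double counting that

$$
B\,t_ut_v\,(T-4J)\le A\,T^2. \tag{4}
$$

Let $K\in\mathcal B$, and write $N[x]$ for the set consisting of $x$ and its neighbours in $K$. A *switching* of $K$ is a tuple of vertices $(x,y,a,b)$, not necessarily distinct, such that

$$
ux,\ vy,\ ab\in K\setminus F,\qquad a\notin N[x],\qquad b\notin N[y].
$$

Its *result* is

$$
K'=\bigl(K\setminus\{ux,vy,ab\}\bigr)\cup\{uv,xa,yb\}.
$$

*The result lies in $\mathcal A$.* The three added pairs are non-edges of $K$, and none is a loop. Since $uv\notin K$, we have $x,y\notin\{u,v\}$. Hence $ux\ne vy$, and $uv$ differs from $xa$ and $yb$. The conditions on $a$ and $b$ give $ab\ne ux$ and $ab\ne vy$. Also $xa\ne yb$, because $b$ is a neighbour of $a$ in $K$, while $x$ and $a$ are not. So three distinct edges outside $F$ are replaced by three distinct new edges with the same multiset of endpoints. Thus $K'\in\mathcal A$.

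*Each $K\in\mathcal B$ has at least $t_ut_v(T-4J)$ switchings.* Each vertex $i$ has degree at least $t_i$ in $K\setminus F$. So there are at least $t_ut_v$ choices for $(x,y)$, and at least $T$ ordered pairs $(a,b)$ with $ab\in K\setminus F$. Since $x$ has at most $d_1$ neighbours, the number of these pairs with $a\in N[x]$ is at most

$$
\sum_{a\in N[x]}d_a\le d_x+J\le2J.
$$

Likewise, at most $2J$ of them have $b\in N[y]$.

*Each $K'\in\mathcal A$ is the result of at most $T^2$ switchings.* The graph $K'$ and the ordered pairs $(x,a)$ and $(y,b)$ determine both $K$ and the switching. The edges $xa$ and $yb$ are not in $K+e$, which contains $F$. So they lie in $K'\setminus F$, which has exactly $T/2$ edges. This leaves at most $T$ choices for each ordered pair, and (4) follows.

Since $F$ is typical,

$$
t_ut_v\ge(1-\eta)^2\eta^2d_ud_v,\qquad \frac{\eta M}{2}\le T\le\frac{\eta M}{1-\eta}.
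$$

In particular $4J\le\eta^2M/2\le\eta T$, so (4) gives

$$
\eta B\le\frac{\eta T}{(1-\eta)t_ut_v}\,A\le\frac{M}{(1-\eta)^4d_ud_v}\,A .
$$

Therefore $A>0$, and (3) yields

$$
q_e(F)\ge\frac{(1-\eta)^5d_ud_v}{(1-\eta)^4d_ud_v+M}\ge(1-\eta)^5P_{uv}.\qquad\square
$$

### Step 3: Resample each pair once

List the pairs of vertices as $e_1,\dots,e_r$, where $r=\binom n2$. Take $H_0\sim\mu$ and uniform variables $U_1,\dots,U_r$ on $[0,1)$, all independent. For $k=1,\dots,r$, put

$$
H_k=\begin{cases}H_{k-1}+e_k&\text{if }U_k<q_{e_k}(H_{k-1}),\\ H_{k-1}-e_k&\text{otherwise.}\end{cases}
$$

Step $k$ divides the total probability of each set $\{F+e_k,F-e_k\}$ between its two members in the ratio $\mu(F+e_k):\mu(F-e_k)$. By induction, every $H_k$ therefore has law $\mu$.

Now let

$$
L=\{e_k:U_k<W_{e_k}\},
$$

and let $G$ be uniform among the graphs in $\mathcal D$ that contain $H_r$. The $U_k$ are independent, so $L\sim\mathcal G(n,W)$. In Step 1, the original graph is, conditionally on $H$, uniform among the graphs in $\mathcal D$ that contain $H$. Since $H_r$ has the same law as $H$, it follows that $G\sim\mathcal G(n,\mathbf d)$.

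Suppose that $H_0,\dots,H_{r-1}$ are all typical. If $e_k\in L$, then Lemma 2 gives $U_k<W_{e_k}\le q_{e_k}(H_{k-1})$, so $e_k\in H_k$. No later step changes this pair. Hence $L\subseteq H_r\subseteq G$. By (2) and a union bound,

$$
\mathbb P(L\not\subseteq G)\le\binom n2\cdot2n\exp(-\eta^3\delta/3)\le n^3\exp(-\eta^3\delta/3).
$$

This proves Theorem 1. $\blacksquare$
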